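\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Hr}{\overline{\mathcal{H}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\loc}{\mathrm{loc}}
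\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[HOMFLY-PT homology of periodic closed braids]{Torus knots minimise HOMFLY-PT homology among periodic closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\beta$ be a braid on $n$ strands and let $q$ be a power of a prime $p$ such that $\beta^q$ closes to a knot. We prove that the dimension of the reduced triply graded homology of this knot over $\FF_p$ is at least the product of the ranks for the closure of $\beta$ and for the torus knot $T_{n,q}$. Thus the Smith inequality holds for the HOMFLY-PT homology of periodic closed braids with an extra factor, a rational Schr\"oder number, and this factor is best possible. In particular $T_{n,q}$ has the smallest homology of all such knots. The proof uses finite-dimensional spaces built from chains of flags and unitary matrices. Rotation of the braid acts on these spaces, and we determine its fixed set by summing over all lifts of the rotation to the unitary group.
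\end{abstract}

\maketitle

\section{Introduction}

This paper is about the triply graded Khovanov--Rozansky homology, or HOMFLY-PT homology, of knots with a rotational symmetry. Two questions arise for such a knot. The first is whether its homology is at least as large as that of the quotient knot, as Smith theory would suggest. The second is how much additional homology is forced by the winding of the knot around the axis. We answer both for knots that are braided about the axis and have prime power period, comparing homology mod $p$ upstairs with rational homology downstairs.

\subsection{Periodic closed braids}

Let $\widetilde{K}$ be a knot of period $q$, where $q$ is a power of a prime $p$. Let $K$ be the quotient knot and let $n>0$ be the linking number with the axis. Murasugi's congruence \cite{mur} and Edmonds' inequality \cite{edm} can be written
\[
\Delta_{\widetilde{K}} \doteq \Delta_K^q \, \Delta_{T_{n,q}} \; ({\rm mod} \; p), \qquad g(\widetilde{K}) \ge q \, g(K) + g(T_{n,q}).
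\]
In each of them the branching is measured by the torus knot $T_{n,q}$.

For Khovanov homology over $\FF_p$, Stoffregen--Zhang \cite{sz} and Borodzik--Politarczyk--Silvero \cite{bps} bound the homology of a periodic link from below by the annular homology of its quotient, and hence by the ordinary homology of the quotient. There are inequalities for symplectic Khovanov homology due to Seidel--Smith \cite{ss} and Bao--Lawson--Mak \cite{blm}. Alishahi--Hendricks--Mak \cite{ahm} recently treated symplectic $\mathfrak{sl}(N)$ homology for period $2$. For the combinatorial $\mathfrak{sl}(N)$ theories an equivariant homology is constructed in \cite{bpy}, and for the HOMFLY-PT polynomial there are congruences such as Traczyk's \cite{tra}. We have found no inequality of this kind for HOMFLY-PT homology in the literature.

Write $\Hr(K ; \kk)$ for the reduced HOMFLY-PT homology of a knot $K$ over a field $\kk$. For coprime $n,q$, set
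\[
N(n,q) = \frac{1}{2q} \sum_{a=0}^{n} \binom{q}{a} \binom{n-a+q-1}{q-1}.
\]
This rational Schr\"oder number is the dimension of $\Hr(T_{n,q} ; \kk)$ for every $\kk$. Indeed the homology of $T_{n,q}$ is free over $\ZZ$ and lies in even homological degrees \cite{hm}, so its dimension can be read off from the HOMFLY-PT polynomial, whose coefficients are given in \cite{gor}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\beta$ be a braid on $n \ge 2$ strands and let $q>1$ be a power of a prime $p$. Suppose that the closure $\widetilde{K}$ of $\beta^q$ is a knot, and let $K$ be the closure of $\beta$. Then
\[
\dim \Hr( \widetilde{K} ; \FF_p ) \ge N(n,q) \cdot \dim \Hr( K ; \QQ ).
\]
\end{theorem}

The HOMFLY-PT polynomial of a knot is non-zero, so $\Hr(K ; \QQ) \neq 0$. Since $T_{n,q}$ is the closure of $(\sigma_1 \cdots \sigma_{n-1})^q$, we obtain:

\begin{corollary}
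Let $q$ be a power of a prime $p$ not dividing $n$. Among the knots that are closures of $q$-th powers of braids on $n$ strands, the least value of $\dim \Hr( \, \cdot \, ; \FF_p)$ is $N(n,q)$, and it is attained by $T_{n,q}$.
\end{corollary}

\begin{example}
Theorem \ref{thm:main} is an equality for $\beta = \sigma_1 \cdots \sigma_{n-1}$, so the factor $N(n,q)$ cannot be improved for any $n$ and $q$. It is also an equality for every admissible braid on two strands, because $\dim \Hr(T_{2,k} ; \kk) = |k|$ for odd $k$. The factor can be very large. The values $N(n,n+1) = 3, 11, 45, 197, \dots$ are the little Schr\"oder numbers, which grow exponentially.
\end{example}

\begin{remark}
Our method does not apply to periodic knots that are not braided about the axis. We also do not know whether $\QQ$ can be replaced by $\FF_p$ in Theorem \ref{thm:main}, except in the evident case where the integral homology of $K$ has no $p$-torsion.
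\end{remark}

\subsection{A bound in each Hochschild degree}

Theorem \ref{thm:main} comes from a more precise statement. Suppose that $\beta$ closes to a knot. Let $r_a(\beta ; \kk)$ be the dimension of the part of its reduced homology in Hochschild degree $a$. The degree is normalised by the braid, so that $r_a = 0$ unless $0 \le a \le n-1$. We use the usual symmetric functions $h_m, e_m, s_\lambda$ and the Hall inner product. For a tuple $b = (b_j)$ of non-negative integers we put $|b| = \sum_j b_j$, $h_b = \prod_j h_{b_j}$ and $e_b = \prod_j e_{b_j}$.

\begin{theorem}\label{thm:graded}
Let $\beta$ be a braid on $n \ge 2$ strands whose closure is a knot. There is a Schur positive symmetric function $f_\beta$ of degree $n$ with the following properties.
\begin{itemize}
\item[(1)]{For $0 \le a \le n-1$ we have $\langle f_\beta , s_{(n-a,1^a)} \rangle = r_a(\beta ; \QQ)$.}
\item[(2)]{If $q>1$ is a power of a prime $p$ not dividing $n$, then for $0 \le a \le n$,
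\[
r_a( \beta^q ; \FF_p ) + r_{a-1}( \beta^q ; \FF_p) \ge \frac{1}{q} \sum_{b,c} \langle f_\beta , h_b e_c \rangle,
\]
where the sum is over $b,c \in \ZZ_{\ge 0}^q$ with $|b| = n-a$ and $|c| = a$.}
\end{itemize}
\end{theorem}

\begin{example}
The braid $\beta = \sigma_1 \sigma_2^{-1}$ closes to the unknot and has $r_1(\beta ; \QQ) = 1$, so $f_\beta$ contains $s_{(2,1)}$. Take $q=2$. Summing (2) over $a$ gives $\dim \Hr(\widetilde{K} ; \FF_2) \ge 5$, which is better than $N(3,2) = 3$. Here $\widetilde{K}$ is the figure-eight knot and $5$ is the correct value.
\end{example}

\subsection{Method of proof}

To a braid word $\beta$ we attach a space $O(\beta)$ of chains of flags in $\CC^n$. We consider pairs consisting of such a chain and a unitary matrix $g$ carrying its first flag to its last. When $\beta$ closes to a knot, $PU(n)$ acts freely on these pairs, and the quotient is stratified by the rank $a$ of $g-1$. We show that the total Betti number of the $a$-th stratum is at most $r_a + r_{a-1}$, with equality over $\QQ$.

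For the word $\beta^q$, rotating the chain defines an action of $\ZZ/q$ on each stratum. A point is fixed when the rotation can be realised by a unitary matrix $h$, and one may then arrange that $h^q = g$. So the fixed set has many pieces, indexed by the way the eigenvalues of $h$ are distributed around the circle. We compute the rational Betti numbers of all the pieces by Springer theory and apply the classical Smith inequality. The factor $N(n,q)$ comes from keeping every piece.

Several ingredients have precedents. Webster--Williamson \cite{ww1,ww2} describe Hochschild homology by equivariant cohomology and weights. For positive braids, the spaces $O(\beta)$ and rotation of chains go back to Brou\'e--Michel \cite{brm}. Galashin--Lam \cite{gl} realise one Hochschild degree by a free quotient in the case of knots. Trinh \cite{tri} recovers all Hochschild degrees in characteristic zero from the hook components of a Springer action, and Theorem \ref{thm:graded} (1) is a version of his result; see also \cite{bt,gw}. The rank filtration of $U(n)$ is the one used by Miller \cite{mil}. Fixed points of rotations on positroid and braid varieties are studied, for other purposes, in \cite{yw,miz}. Splitting a fixed set according to the lifts of a symmetry is a standard device in equivariant gauge theory, used for cyclic branched covers in \cite{bar}.

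\subsection{Structure of paper}

Section \ref{sec:prelim} fixes notation and gives a lemma that reduces dimension counts to parabolic subgroups. In Section \ref{sec:hh} we identify Hochschild homology with the cohomology of eigenvalue strata. Section \ref{sec:braid} introduces the spaces attached to a braid and compares their cohomology with HOMFLY-PT homology. The function $f_\beta$ is constructed in Section \ref{sec:springer}. In Section \ref{sec:rot} we find the fixed points of the rotation and prove the theorems.

\section{Soergel bimodules and sheaves}\label{sec:prelim}

Fix $n \ge 2$ and a field $\kk$ whose characteristic does not divide $n$. Cohomology has coefficients in $\kk$ unless stated otherwise, and direct images are derived. Let $G = GL_n(\CC)$ and $U = U(n)$. Let $T \subset U$ be the diagonal torus and $T_\CC$ its complexification. Let $\cB$ be the variety of complete flags in $\CC^n$, with standard flag $F_{std}$. Put
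\[
R = H^*_G(\cB) = H_T^*(pt) = \kk[x_1, \dots , x_n], \qquad \xi = x_1 + \cdots + x_n,
\]
where $\deg x_i = 2$. Note that $\xi$ comes from $H^2_G(pt)$.

\subsection{HOMFLY-PT homology}

We use Khovanov's description \cite{kh} of the homology defined in \cite{kr}; for general coefficients see \cite{kra,hm}. Let $B_i = R \otimes_{R^{(i,i+1)}} R$. The Rouquier complex $C_\beta$ of a braid word $\beta$ is the tensor product over $R$ of one complex for each letter. The letter $\sigma_i$ contributes the multiplication map $B_i \to R$ in degrees $0,1$. The letter $\sigma_i^{-1}$ contributes the map $R \to B_i$, $1 \mapsto x_i \otimes 1 - 1 \otimes x_{i+1}$, in degrees $-1,0$. We suppress shifts of the internal grading.

For a bimodule $B$, the Hochschild homology $\HH_a(B)$ is the homology in exterior degree $a$ of the Koszul complex $B \otimes \Lambda(\theta_1, \dots , \theta_n)$. Here $d\theta_i = x_i - x_i'$ is the difference of the left and right actions. We grade $\HH_a(B)$ by setting $\deg \theta_i = 1$.

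Since $n$ is invertible in $\kk$, we have $R = R_0[\xi]$, where $R_0$ is generated by the differences $x_i - x_j$. Correspondingly $C_\beta = C^0_\beta \otimes \kk[\xi]$ for a complex $C^0_\beta$ of $R_0$-bimodules. Let $\Hr_a$ be the homology of the complex obtained by applying $\HH_a(R_0 ; \, \cdot \,)$ to each term of $C^0_\beta$. If $\beta$ closes to a knot $K$, then $\Hr(K ; \kk) = \bigoplus_a \Hr_a$ and $r_a(\beta ; \kk) = \dim \Hr_a$. By the K\"unneth formula,
\begin{equation}\label{equ:red}
H( \HH_a( C_\beta ) ) \cong ( \Hr_a \oplus \Hr_{a-1} ) \otimes \kk[\xi].
\end{equation}

\subsection{Cyclic functors}

For a word $w = (i_1, \dots , i_m)$ in $\{1, \dots , n-1\}$, let $X_w$ be the Bott--Samelson variety of chains of flags $(F^0, \dots , F^m)$ in which $F^{j-1}$ and $F^j$ agree except possibly in dimension $i_j$. Let $\cE_w \in D^b_G( \cB \times \cB)$ be the direct image of the constant sheaf under the map $(F^0, F^m)$. Write $\mathbb{H}(\cK) = H^*_G( \cB \times \cB , \cK)$. Then
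\[
\mathbb{H}(\cE_w) = B_{i_1} \otimes_R \cdots \otimes_R B_{i_m}.
\]
Restriction to the divisor $\Delta_j = \{ F^{j-1} = F^j \}$ and the Gysin map from $\Delta_j$ induce, up to sign, the two maps in the Rouquier complex.

Let $\cP$ be the category of summands of finite direct sums of shifts of the $\cE_w$. This is the category of equivariant parity complexes \cite{soe,jmw}, and we use the following facts about it. The stalks of $\cE_w$ vanish in odd degrees. The split Grothendieck group of $\cP$ is the Hecke algebra of $\fS_n$ over $\ZZ[v^{\pm 1}]$, with $v$ acting as $[-1]$ and $[\cE_w] = \prod_j (1+T_{i_j})$. For a composition $\mu$ of $n$, let $\cE_\mu$ be the constant sheaf on the set of pairs of flags that have the same partial flag of type $\mu$. Then $\cE_\mu$ belongs to $\cP$ and its class is $\sum_{y \in \fS_\mu} T_y$.

We consider additive functors $\Psi$ from $\cP$ to graded vector spaces that commute with shifts. Their values are assumed to be bounded below and finite-dimensional in each degree. Call $\Psi$ {\em cyclic} if the graded dimension of $\Psi(\cE_w)$ is unchanged by cyclic permutations of $w$. For example $\HH_a \circ \mathbb{H}$ is cyclic, by the trace property of Hochschild homology.

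\begin{lemma}\label{lem:trace}
If two cyclic functors have the same graded dimension on every $\cE_\mu$, then they have the same graded dimension on every object of $\cP$.
\end{lemma}
\begin{proof}
The graded dimension of a cyclic functor is a linear map from the Hecke algebra to $\QQ(\!(v)\!)$. The classes $[\cE_w]$ span the algebra and multiply by concatenation, so this map is a trace. It is therefore a linear combination of the irreducible characters $\chi_\lambda$. The value $\chi_\lambda( [\cE_\mu] )$ is the Kostka number $K_{\lambda \mu}$ times the Poincar\'e polynomial of $\fS_\mu$. The Kostka matrix is invertible, so a trace is determined by its values on the $[\cE_\mu]$.
\end{proof}

\subsection{The horocycle transform}

Define $\alpha : G \times \cB \to \cB \times \cB$ by $\alpha(g,F) = (F , gF)$, and let $\ch(\cK) \in D^b_G(G)$ be the direct image of $\alpha^* \cK$ under the projection to $G$. Here $G$ acts on itself by conjugation. In particular $\ch(\cE_w)$ is the direct image of the constant sheaf on the smooth variety
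\[
Z_w = \{ (g , F^0, \dots , F^m) \in G \times X_w \; | \; F^m = g F^0 \}.
\]
If $w'$ is obtained from $w$ by moving the first letter to the end, then
\begin{equation}\label{equ:rot1}
(g , F^0 , \dots , F^m) \mapsto (g , F^1 , \dots , F^m , gF^1)
\end{equation}
is an equivariant isomorphism $Z_w \to Z_{w'}$ over $G$. So functors that factor through $\ch$ are cyclic.

For a locally closed semialgebraic subset $S \subseteq G$ that is invariant under conjugation by $U$, let $\kk_S$ be the constant sheaf on $S$ extended by zero, and set
\[
\Phi_S(\cK) = H^*_U( G , \ch(\cK) \otimes \kk_S ).
\]
If $S \subseteq U$, this is the equivariant cohomology with compact supports of $\ch(\cK)|_S$.

Now take $\kk = \QQ$. The complex $\cS = \ch(\cE_\emptyset)$ is the Grothendieck--Springer sheaf. It has an action of $\fS_n$. By \cite{bm}, the invariant part $\cS^{\fS_\mu}$ is the direct image of the constant sheaf on
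\[
\widetilde{G}_\mu = \{ (g,P) \; | \; P \text{ is a partial flag of type } \mu \text{ and } gP = P \}.
\]
The next lemma is part of Lusztig's theory of character sheaves \cite{lus1}. We include a proof since it is short.

\begin{lemma}\label{lem:spr}
Over $\QQ$, each $\ch(\cE_w)$ is a direct sum of shifts of summands of $\cS$.
\end{lemma}
\begin{proof}
By the decomposition theorem, $\ch(\cE_w)$ is a sum of shifts of simple perverse sheaves. Let $\cL$ be a simple perverse sheaf that does not occur in $\cS$. The graded multiplicity space of $\cL$ in $\ch(\cK)$ is a cyclic functor of $\cK$. The complex $\ch(\cE_\mu)$ is the direct image of the constant sheaf on a flag bundle over $\widetilde{G}_\mu$, so it is a sum of shifts of $\cS^{\fS_\mu}$. Hence the functor vanishes on every $\cE_\mu$, and by Lemma \ref{lem:trace} it is zero.
\end{proof}

\section{Hochschild homology and eigenvalues}\label{sec:hh}

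In this section $\kk$ is again arbitrary. Let $U_a$ and $U_{\le a}$ be the sets of $g \in U$ for which $g-1$ has rank $a$ and rank at most $a$ respectively. The sets $U_{\le a}$ are closed. Put
\[
H(\cK) = \Phi_U(\cK) = H^*_U( U \times \cB , \alpha^* \cK ), \qquad M^a(\cK) = \ker\left( H(\cK) \to \Phi_{U_{\le a-1}}(\cK) \right).
\]
The map $\alpha$ sends $T \times \{ F_{std} \}$ to the point $z = (F_{std} , F_{std})$. Restriction therefore gives a natural map
\[
\loc : H(\cK) \to H^*(T) \otimes H^*_T( \cK_z ).
\]
Let $H_a(\cK)$ be the preimage of $H^a(T) \otimes H^*_T(\cK_z)$.

\begin{proposition}\label{prop:hh}
For $\cK \in \cP$ the following hold.
\begin{itemize}
\item[(1)]{The map $\loc$ is injective, $H(\cK) = \bigoplus_a H_a(\cK)$ and $M^a(\cK) = \bigoplus_{i \ge a} H_i(\cK)$.}
\item[(2)]{The exact sequences of the filtration $\{ U_{\le a} \}$ identify $M^a(\cK)/M^{a+1}(\cK)$ with $\Phi_{U_a}(\cK)$.}
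\item[(3)]{There is an isomorphism $\Phi_{U_a}(\cK) \cong \HH_a( \mathbb{H}(\cK) )$ which is natural in $\cK$.}
\end{itemize}
\end{proposition}
\begin{proof}
We first check that $\ker(\loc)$ and $H_a$ are cyclic. For $\cK = \cE_w$, the module $H^*_T(\cK_z)$ is the equivariant cohomology of the variety of chains from $F_{std}$ to itself. It is free over $R$, since the stalk is even. The $T$-fixed chains are the chains of coordinate flags, and the stabiliser of any other chain lies in the kernel of a root. The roots $x_i - x_j$ are non-zero in $R$, so by the localisation theorem restriction to the fixed chains is injective.

It follows that a class lies in $H_a(\cE_w)$ exactly when its restriction to $T \times \{ \gamma \} \subset Z_w$ lies in $H^a(T) \otimes R$ for each chain $\gamma$ of coordinate flags from $F_{std}$ to itself. Similarly it lies in $\ker(\loc)$ exactly when all these restrictions vanish. Using permutation matrices, we may equally let $\gamma$ run over all closed chains of coordinate flags. In this form the conditions are preserved by (\ref{equ:rot1}), which proves cyclicity.

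Next we evaluate on $\cE_\mu$. Let $L_\mu = \prod_j U(\mu_j)$. Then
\[
H(\cE_\mu) = H^*_T( L_\mu ) = R \otimes \Lambda( y_1 , \dots , y_n ),
\]
where a block of size $m$ contributes generators of degrees $1,3, \dots , 2m-1$, the loop suspensions of its Chern classes. Let $\varepsilon_1, \dots , \varepsilon_n$ be the corresponding elementary symmetric polynomials in the variables of the blocks. Writing $H^*(T) = \Lambda(\theta_1, \dots , \theta_n)$, we have $\loc(y_k) = \sum_i (\partial \varepsilon_k / \partial x_i) \theta_i$. The Jacobian of the $\varepsilon_k$ is a product of Vandermonde determinants and is non-zero. So $\loc$ is injective on $H(\cE_\mu)$ and $H_a(\cE_\mu) = R \otimes \Lambda^a(y_1, \dots , y_n)$.

The bimodule $\mathbb{H}(\cE_\mu) = R \otimes_{R^{\fS_\mu}} R$ is the quotient of $R \otimes R$ by the regular sequence $\varepsilon_k - \varepsilon_k'$. Hence its $a$-th Hochschild homology has the same graded dimension as $R \otimes \Lambda^a(y_1, \dots , y_n)$.

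By the Cayley transform, the set of $g \in U(m)$ with $g-1$ of rank $c$ is a vector bundle of real rank $c^2$ over the Grassmannian of $c$-planes. Its compactly supported cohomology has Poincar\'e polynomial $v^{c^2} \binom{m}{c}_{v^2}$. This is also the Poincar\'e polynomial of the $c$-th exterior power on generators of degrees $1,3, \dots , 2m-1$. Taking products over the blocks, $H^*_c( U_a \cap L_\mu )$ has the graded dimension of $\Lambda^a(y_1, \dots , y_n)$. It lies in degrees of one parity, so $\Phi_{U_a}(\cE_\mu) = H^*_{T,c}( U_a \cap L_\mu)$ has the graded dimension of $R \otimes \Lambda^a(y_1, \dots , y_n)$.

Lemma \ref{lem:trace} now shows that on all of $\cP$ we have $\ker(\loc) = 0$ and $H = \bigoplus_a H_a$. It also shows that $H_a$, $\Phi_{U_a}$ and $\HH_a \circ \mathbb{H}$ have equal graded dimensions.

The filtration $\{ U_{\le a} \}$ presents $M^a/M^{a+1}$ as a subquotient of $\Phi_{U_a}$. As $H$ and $\bigoplus_a \Phi_{U_a}$ have the same graded dimension, (2) follows. The set $T \cap U_{\le a-1}$ is the $(a-1)$-skeleton of the product cell structure on $T$, and $H^i(T)$ restricts injectively to it for $i < a$. Hence $M^a \subseteq \bigoplus_{i \ge a} H_i$. The dimensions agree, so this is an equality. This proves (1) and gives a natural isomorphism $\Phi_{U_a} \cong H_a$.

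Finally, the restriction $\alpha : U \times \cB \to \cB \times \cB$ is an equivariant principal $T$-bundle. Its fibre over $(F,F')$ consists of the tuples of isometries $F_i/F_{i-1} \to F'_i/F'_{i-1}$, so its Chern classes are $\pm (x_i - x_i')$. Its Leray spectral sequence with coefficients in $\cK$ is natural in $\cK$ and converges to $H(\cK)$. The second page is the Koszul complex $\mathbb{H}(\cK) \otimes \Lambda(\theta_1, \dots , \theta_n)$, so the third is $\bigoplus_a \HH_a( \mathbb{H}(\cK) )$. By the dimension count there are no further differentials.

Let $N_a \subseteq H$ be the part of the Leray filtration of fibre degree at most $a$, so that $N_a/N_{a-1} \cong \HH_a \circ \mathbb{H}$. The map $\loc$ is restriction to the fibre over $z$, and it respects Leray filtrations. Thus $N_a \subseteq \bigoplus_{i \le a} H_i$, and again equality holds by dimension. Therefore $H_a \cong N_a/N_{a-1}$ naturally, which proves (3).
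\end{proof}

\section{The spaces attached to a braid}\label{sec:braid}

\subsection{Construction}

Let $\beta$ be a braid word and let $w$ be the word obtained by forgetting the signs. The divisors $\Delta_j \subset X_w$ have simple normal crossings. Their intersections are the varieties $X_u$ for subwords $u$ of $w$.

Define $O(\beta)$ by removing $\Delta_j$ from $X_w$ for each positive letter and taking the real oriented blow-up along $\Delta_j$ for each negative letter. Let $\partial_0 , \partial_1 : O(\beta) \to \cB$ record the first and last flags. Then $O(\beta)$ is a locally compact semialgebraic $U$-space on which the scalars act trivially, and
\[
O(\beta \beta') = \{ (o,o') \in O(\beta) \times O(\beta') \; | \; \partial_1 o = \partial_0 o' \}.
\]

Let $\iota_j$ be the inclusion of $X_w \setminus \Delta_j$. Put $\cJ_j = \iota_{j!} \kk$ if the $j$-th letter is positive and $\cJ_j = \iota_{j*} \kk$ if it is negative. The direct image with proper supports of the constant sheaf under $O(\beta) \to X_w$ is $\cJ = \bigotimes_j \cJ_j$. Let $\cK_\beta$ be the direct image of $\cJ$ on $\cB \times \cB$.

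In the positive case $\cJ_j[1]$ is the cone of the restriction map $\kk \to \kk_{\Delta_j}$. In the negative case $\cJ_j$ is the cone of the Gysin map $\kk_{\Delta_j}[-2] \to \kk$. So $\cJ$ has a finite filtration, by perverse sheaves up to a shift, with one piece for each subword $u$. If $u$ is obtained by deleting $k_+$ positive and $k_-$ negative letters, the piece is $\kk_{X_u}[-k_+ - k_-]$, in filtration degree $k = k_+ - k_-$. We obtain a spectral sequence of $\kk[\xi]$-modules
\begin{equation}\label{equ:ss}
E_1 = \bigoplus_u \Phi_S( \cE_u )[-k_+ - k_-] \Longrightarrow \Phi_S( \cK_\beta ).
\end{equation}
The differential $d_r$ raises $k$ by $r$, and $d_1$ is the signed sum of the restriction and Gysin maps.

For an invariant locally closed semialgebraic set $S \subseteq U$, define
\[
Z_S(\beta) = \{ (g,o) \in S \times O(\beta) \; | \; \partial_1 o = g \, \partial_0 o \}, \qquad Y_S(\beta) = Z_S(\beta)/PU(n).
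\]
These spaces are semialgebraic. By proper base change, $\Phi_S(\cK_\beta) = H^*_{U,c}( Z_S(\beta) )$.

\begin{lemma}\label{lem:free}
Suppose that $\beta$ closes to a knot. Then $PU(n)$ acts freely on $Z_S(\beta)$, and
\[
\Phi_S(\cK_\beta) \cong H^*_c( Y_S(\beta) ) \otimes \kk[\xi]
\]
as $\kk[\xi]$-modules.
\end{lemma}
\begin{proof}
Suppose $h \in U$ fixes $(g,o)$, and let $F^0, \dots , F^m$ be the chain underlying $o$. Each $F^j$ is preserved by $h$. Let $\lambda^j \in (S^1)^n$ list the eigenvalues of $h$ on the successive quotients of $F^j$. We claim that $\lambda^j$ is obtained from $\lambda^{j-1}$ by exchanging the entries in positions $i_j$ and $i_j+1$.

The other entries are unchanged, so this is clear if those two entries are equal. If they differ, $h$ acts by a non-trivial rotation on the projective line of flags agreeing with $F^{j-1}$ outside dimension $i_j$. In particular it fixes no real tangent direction at $F^{j-1}$. For either sign of the letter, $F^j$ must then be the other fixed point of the rotation, and the claim follows.

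Since $h$ commutes with $g$ and $F^m = gF^0$, we have $\lambda^m = \lambda^0$. The permutation of $\beta$ is an $n$-cycle, so all entries of $\lambda^0$ are equal and $h$ is a scalar.

The map $U \to PU(n) \times S^1$ whose second component is the determinant is a covering of degree $n$. Its kernel acts trivially on $Z_S(\beta)$ and has order invertible in $\kk$. So we may compute equivariant cohomology for $PU(n) \times S^1$, with $S^1$ acting trivially. This gives the isomorphism.
\end{proof}

\subsection{Comparison with HOMFLY-PT homology}

\begin{proposition}\label{prop:comp}
Suppose that $\beta$ closes to a knot. Then
\[
\dim H^*_c( Y_{U_a}(\beta) ; \kk ) \le r_a(\beta ; \kk) + r_{a-1}(\beta ; \kk),
\]
and equality holds when $\kk = \QQ$.
\end{proposition}
\begin{proof}
Take $S = U_a$ in (\ref{equ:ss}). By Proposition \ref{prop:hh} (3), the complex $(E_1,d_1)$ is $\HH_a(C_\beta)$. By (\ref{equ:red}), the page $E_2$ has rank $r_a + r_{a-1}$ over $\kk[\xi]$. By Lemma \ref{lem:free}, the abutment has rank $\dim H^*_c( Y_{U_a}(\beta) )$. This gives the inequality. It remains to show that the spectral sequence degenerates at $E_2$ when $\kk = \QQ$. We do this by replacing $U_a$ with an algebraic set.

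Let $\Sigma_{\le a} \subseteq G$ be the closed subvariety of matrices having $1$ as an eigenvalue of algebraic multiplicity at least $n-a$. Let $\Sigma_a = \Sigma_{\le a} \setminus \Sigma_{\le a-1}$. Intersecting these sets with $U$ gives $U_{\le a}$ and $U_a$. Restriction defines maps
\begin{equation}\label{equ:algun}
\Phi_{\Sigma_{\le a}} \to \Phi_{U_{\le a}}, \qquad \Phi_{\Sigma_a} \to \Phi_{U_a},
\end{equation}
which are compatible with the long exact sequences and come from natural transformations of functors on $D^b_G(G)$.

On $\cS$, the first map is restriction in $T$-equivariant cohomology from the upper triangular matrices in $\Sigma_{\le a}$ to $T \cap U_{\le a}$. The former space deformation retracts equivariantly onto the latter: scale the off-diagonal entries to zero, then move the diagonal entries radially to the unit circle. So the first map is an isomorphism on $\cS$, and by the five lemma so is the second. By Lemma \ref{lem:spr}, both are isomorphisms on every $\cE_u$. We may therefore work with (\ref{equ:ss}) for $S = \Sigma_a$.

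The group $\Phi_{\Sigma_a}(\cE_u)$ is the $G$-equivariant cohomology of a pair of closed subvarieties of $Z_u$, so it has a mixed Hodge structure. We claim that its degree $i$ part is pure of weight $i+a$. By (\ref{equ:algun}) and Proposition \ref{prop:hh} (2), it is the subquotient $M^a/M^{a+1}$ of $H^*_G(Z_u)$. Here $M^a$ is the kernel of restriction to the subvariety over $\Sigma_{\le a-1}$, so this is an identification of mixed Hodge structures. Restriction to the subvarieties $T_\CC \times \{ \gamma \}$, for closed chains $\gamma$ of coordinate flags, is a morphism of mixed Hodge structures. By Proposition \ref{prop:hh} (1) and the first paragraph of its proof, it embeds $M^a/M^{a+1}$ in a sum of copies of $H^a(T_\CC) \otimes R$. In degree $i$ this space is pure of weight $2a + (i-a)$, which proves the claim.

The complex $\cJ[\dim X_w]$ underlies an equivariant mixed Hodge module, and our filtration is its weight filtration up to reindexing. With Tate twists included, the piece of $\cJ$ for $u$ is $\QQ_{X_u}[-k_+ - k_-](-k_-)$. The functor $\Phi_{\Sigma_a}$ is composed of algebraic inverse and direct images. So by \cite{sai}, applied to finite-dimensional approximations of the Borel construction, (\ref{equ:ss}) is a spectral sequence of mixed Hodge structures. The part of $E_1$ in total degree $d$ and filtration degree $k$ is pure of weight
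\[
(d - k_+ - k_-) + a + 2k_- = d + a - k.
\]
The differential $d_r$ raises $d$ by $1$ and $k$ by $r$. For $r \ge 2$ its source and target thus have different weights, and it vanishes.
\end{proof}

\section{Finer eigenvalue strata}\label{sec:springer}

In this section $\kk = \QQ$. Let $q \ge 1$ and $\zeta = e^{2\pi i/q}$. For $j \in \ZZ/q$, let $I_j$ be the open arc running anticlockwise from $\zeta^j$ to $\zeta^{j+1}$. For $b,c \in \ZZ_{\ge 0}^q$ with $|b| + |c| = n$, let $S(b,c)$ be the set of unitary matrices that have $b_j$ eigenvalues equal to $\zeta^j$ and $c_j$ eigenvalues in $I_j$, for every $j$. When $q=1$ we have $S(n-a,a) = U_a$.

\begin{proposition}\label{prop:f}
Suppose that $\beta$ closes to a knot. There is a Schur positive symmetric function $f_\beta$ of degree $n$ such that, for all $q,b,c$,
\[
\dim H^*_c( Y_{S(b,c)}(\beta) ; \QQ ) = \langle f_\beta , h_b e_c \rangle.
\]
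\end{proposition}
\begin{proof}
Fix a point $z_0 \in S^1$ that is not a root of unity. Let $\Omega \subset G$ be the open set of matrices with no eigenvalue on the ray $\mathbb{R}_{>0} z_0$. One of the arcs $I_j$ contains $z_0$. Replacing it by one component of $I_j \setminus \{z_0\}$ gives an open subset $S \subseteq S(b,c)$ that is contained in $\Omega$. For a complex $\cL$ on $\Omega$, put $\Psi(\cL) = H^*_{U,c}( S , \cL|_S )$.

A flag preserved by a unitary matrix determines an orthogonal decomposition into eigenlines. Hence
\begin{equation}\label{equ:psis}
\Psi(\cS) = R \otimes V, \qquad V = H^*_c( S \cap T ).
\end{equation}
The set $S \cap T$ is a disjoint union of open cells of dimension $|c|$, so $V$ is concentrated in degree $|c|$. The same holds for $S(b,c)$, and $S \cap T$ is obtained by shrinking each of its cells. So extension by zero from $S$ to $S(b,c)$ is an isomorphism on $\cS$. By Lemma \ref{lem:spr} and the filtration of $\cJ$, the complex $\ch(\cK_\beta)$ is built from $\cS$ by shifts, summands and cones. It follows that
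\begin{equation}\label{equ:shrink}
\Phi_{S(b,c)}(\cK_\beta) \cong \Psi( \ch(\cK_\beta) ).
\end{equation}

The Springer action makes $V$, the lowest degree part of $\Psi(\cS)$, into a representation of $\fS_n$. We claim that its Frobenius characteristic is $h_b e_c$. The unitary part of $\widetilde{G}_\mu$ is $U \times_{L_\mu} L_\mu$, so
\[
V^{\fS_\mu} = H^{|c|}_{L_\mu , c}( S \cap L_\mu ).
\]
The components of $S \cap L_\mu$ correspond to the ways of distributing the multiplicities among the blocks. They are indexed by non-negative integers $b_{jk}, c_{jk}$ with
\[
\sum_k b_{jk} = b_j, \qquad \sum_k c_{jk} = c_j, \qquad \sum_j (b_{jk} + c_{jk}) = \mu_k.
\]
Such a component is an equivariant vector bundle of real rank $\sum c_{jk}^2$ over a partial flag manifold of $L_\mu$. By the Thom isomorphism, it contributes one dimension in degree $|c|$ if every $c_{jk} \le 1$, and nothing otherwise. The number of arrays with every $c_{jk} \le 1$ is $\langle h_b e_c , h_\mu \rangle$. Since the $h_\mu$ span the symmetric functions of degree $n$, the claim follows.

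Let $A = \Hom^*( \cS|_\Omega , \cS|_\Omega )$, computed in $D^b_G(\Omega)$. The Chern classes $x_i$ and the Springer action give a map $R \otimes \QQ[\fS_n] \to A$, and this map is bijective. For the Grothendieck--Springer sheaf on $\mathfrak{gl}_n$ this is a theorem of Lusztig \cite{lus2}; see also \cite{tri}. A branch of the logarithm identifies $\Omega$, together with its Grothendieck--Springer map, with the open subset of $\mathfrak{gl}_n$ where the eigenvalues lie in an open strip. So it suffices to check that restriction to this subset does not change the endomorphism algebra. That algebra is the equivariant Borel--Moore homology of the variety of triples consisting of a matrix and two flags that it preserves. Stratify this variety by the relative position of the flags. Each stratum is an affine bundle over the product of a $G$-orbit in $\cB \times \cB$ with the space $\CC^n$ of ordered eigenvalues. Restriction only replaces $\CC^n$ by a convex open subset, so it is an isomorphism on each stratum and hence on the whole.

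By (\ref{equ:psis}) we now have $\Psi(\cS) = A \otimes_{\QQ[\fS_n]} V$. Evaluation gives a natural transformation of cohomological functors
\[
\Hom^*( \cS|_\Omega , \cL ) \otimes_{\QQ[\fS_n]} V \to \Psi(\cL),
\]
which is $\QQ[\xi]$-linear and is an isomorphism for $\cL = \cS|_\Omega$. It is therefore an isomorphism for $\cL = \ch(\cK_\beta)|_\Omega$. Set
\[
E = \Hom^*( \cS|_\Omega , \ch(\cK_\beta)|_\Omega ) \otimes_{\QQ[\xi]} \QQ(\xi).
\]
This is a representation of $\fS_n$ over $\QQ(\xi)$ that does not depend on $q,b,c$. By (\ref{equ:shrink}) and Lemma \ref{lem:free},
\[
\dim H^*_c( Y_{S(b,c)}(\beta) ; \QQ) = \dim_{\QQ(\xi)} \left( E \otimes_{\QQ[\fS_n]} V \right).
\]
For $q = n$, $b = (1, \dots , 1)$ and $c=0$, the representation $V$ is regular. This shows that $E$ is finite-dimensional. We take $f_\beta$ to be its Frobenius characteristic.
\end{proof}

\section{Fixed points of the rotation}\label{sec:rot}

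\subsection{The fixed set}

Let $q>1$ and suppose that $\beta^q$ closes to a knot. Equivalently, $\beta$ closes to a knot and $q$ is coprime to $n$. A point of $Z_{U_a}(\beta^q)$ is a tuple $(g, o_1 , \dots , o_q)$ with $g \in U_a$ and $o_j \in O(\beta)$, such that
\[
\partial_1 o_j = \partial_0 o_{j+1} \text{ for } j<q, \qquad \partial_1 o_q = g \, \partial_0 o_1.
\]
Define
\[
\rho( g , o_1 , \dots , o_q ) = ( g , o_2 , \dots , o_q , g o_1 ).
\]
This is a homeomorphism commuting with the action of $U$. Moreover $\rho^q$ sends a point with first coordinate $g$ to its translate by $g$. So $\rho$ generates an action of $\ZZ/q$ on $Y_{U_a}(\beta^q)$.

\begin{proposition}\label{prop:fix}
Cyclic shift of the indices acts freely on the set of pairs $(b,c)$ with $|b| = n-a$ and $|c| = a$. The fixed set of $\rho$ in $Y_{U_a}(\beta^q)$ is homeomorphic to the disjoint union of the spaces $Y_{S(b,c)}(\beta)$, with one pair $(b,c)$ taken from each orbit.
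\end{proposition}
\begin{proof}
If $(b,c)$ is fixed by a subgroup of $\ZZ/q$ of order $d$, then $d$ divides $|b| + |c| = n$. Hence $d = 1$.

Let $W = \{ h \in U \; | \; h^q \in U_a \}$. On $W$, the number of eigenvalues in each open arc $I_j$ is lower semicontinuous and these numbers have constant sum $a$. So each is locally constant, and then so are the multiplicities of the remaining eigenvalues $\zeta^j$. Thus $W$ is the topological disjoint union of the sets $S(b,c)$ with $|b| = n-a$ and $|c| = a$. Define
\[
\varphi : Z_W(\beta) \to Z_{U_a}(\beta^q), \qquad \varphi(h,o) = ( h^q , o , ho , \dots , h^{q-1} o ).
\]
This map is equivariant. It is proper, since it retains $o$ and the map $W \to U_a$, $h \mapsto h^q$, is proper. We have $\rho \, \varphi(h,o) = h \cdot \varphi(h,o)$, so the induced map $Y_W(\beta) \to Y_{U_a}(\beta^q)$ takes values in the fixed set. Scalars act trivially on $O(\beta)$, so $\varphi(\zeta h , o) = \varphi(h,o)$.

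Conversely, suppose that $y = (g, o_1 , \dots , o_q)$ represents a fixed point. Then $\rho y = h y$ for some $h \in U$. By Lemma \ref{lem:free} applied to $\beta^q$, this $h$ is unique up to a scalar. Since $\rho$ commutes with $U$, we get $h^q y = \rho^q y = g y$. By Lemma \ref{lem:free} again, $h^q$ is a scalar multiple of $g$. We may therefore rescale $h$ so that $h^q = g$, and this determines $h$ up to a power of $\zeta$. The equation $\rho y = hy$ gives $o_{j+1} = h o_j$ for $j<q$. In particular $\partial_1 o_1 = h \, \partial_0 o_1$, and $y = \varphi(h , o_1)$.

So $\varphi$ induces a proper continuous bijection, hence a homeomorphism, from $Y_W(\beta)/\langle \zeta \rangle$ onto the fixed set. Multiplying $h$ by $\zeta$ shifts $(b,c)$ cyclically, and the result follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $f_\beta$ be as in Proposition \ref{prop:f}. The case $q=1$ of that proposition, together with Proposition \ref{prop:comp}, gives
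\[
r_a(\beta ; \QQ) + r_{a-1}(\beta ; \QQ) = \langle f_\beta , h_{n-a} e_a \rangle.
\]
By the Pieri rule, $h_{n-a} e_a = s_{(n-a,1^a)} + s_{(n-a+1,1^{a-1})}$ for $0 \le a \le n-1$, where the second term is omitted if $a=0$. Part (1) follows by induction on $a$.

For (2), put $Y = Y_{U_a}(\beta^q)$. Recall the Smith inequality \cite[Chapter III]{bre}: if a finite $p$-group acts on a compact finite-dimensional pair with finite-dimensional mod $p$ cohomology, then the total mod $p$ Betti number of the fixed pair is at most that of the pair. We apply this to the one-point compactification of $Y$ relative to the point at infinity. Since $p$ does not divide $n$, Proposition \ref{prop:comp} applies with $\kk = \FF_p$, and we obtain
\[
r_a(\beta^q ; \FF_p) + r_{a-1}(\beta^q ; \FF_p) \ge \dim H^*_c( Y ; \FF_p ) \ge \dim H^*_c( Y^\rho ; \FF_p ) \ge \dim H^*_c( Y^\rho ; \QQ).
\]
The last step is the universal coefficient theorem, which applies because $Y^\rho$ is semialgebraic. By Propositions \ref{prop:fix} and \ref{prop:f}, the right-hand side equals $q^{-1} \sum_{b,c} \langle f_\beta , h_b e_c \rangle$.
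\end{proof}

To deduce Theorem \ref{thm:main} we need one estimate. Let $D = \sum h_b e_c$, where the sum is over all $b,c \in \ZZ_{\ge 0}^q$ with $|b| + |c| = n$. This function is Schur positive.

\begin{lemma}\label{lem:hook}
For every hook partition $\lambda$ of $n$ we have $\langle s_\lambda , D \rangle \ge 2q \, N(n,q)$.
\end{lemma}
\begin{proof}
Put $Q_m = \sum_{i=0}^m h_{m-i} e_i$. Then $Q_0 = 1$, and for $m \ge 1$ the Pieri rule shows that $Q_m$ is twice the sum of the hook Schur functions of degree $m$. Grouping the terms of $D$ according to $\mu = b+c$ gives
\[
D = \sum_{\mu \in \ZZ_{\ge 0}^q , \, |\mu| = n} \; \prod_j Q_{\mu_j}.
\]
Let $\ell(\mu)$ be the number of non-zero entries of $\mu$, and let $V_\lambda$ be the irreducible representation of $\fS_n$ indexed by $\lambda$. By Frobenius reciprocity, $\langle s_\lambda , \prod_j Q_{\mu_j} \rangle$ is $2^{\ell(\mu)}$ times the number of irreducible constituents of $V_\lambda|_{\fS_\mu}$ that are outer products of hook representations.

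A hook representation is a summand of an exterior power of the permutation representation, and such exterior powers are sums of hook representations. Since $\Lambda( \QQ^n ) = \bigotimes_j \Lambda( \QQ^{\mu_j} )$, every constituent of $V_\lambda|_{\fS_\mu}$ is an outer product of hooks. There is at least one constituent, and exactly one when $\lambda = (n)$. Hence $\langle s_\lambda , D \rangle \ge \langle h_n , D \rangle$.

Finally, $\langle h_n , h_b e_c \rangle$ equals $1$ if all $c_j \le 1$ and equals $0$ otherwise. Counting such pairs by $a = |c|$ gives
\[
\langle h_n , D \rangle = \sum_{a=0}^n \binom{q}{a} \binom{n-a+q-1}{q-1} = 2q \, N(n,q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\beta^q$ closes to a knot, so does $\beta$, and $p$ does not divide $n$. Summing Theorem \ref{thm:graded} (2) over $0 \le a \le n$ gives
\[
2 \dim \Hr( \widetilde{K} ; \FF_p ) \ge \frac{1}{q} \langle f_\beta , D \rangle.
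\]
Both $f_\beta$ and $D$ are Schur positive, so we may discard the terms of $f_\beta$ that are not hooks. By Theorem \ref{thm:graded} (1) and Lemma \ref{lem:hook},
\[
\frac{1}{q} \langle f_\beta , D \rangle \ge \frac{1}{q} \sum_{a=0}^{n-1} r_a(\beta ; \QQ) \, \langle s_{(n-a,1^a)} , D \rangle \ge 2 \, N(n,q) \dim \Hr( K ; \QQ ). \qedhere
\]
\end{proof}

\end{document}
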